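\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\wh{\widehat}

\title{Polynomial shifts, roots of characters and the Borsuk-Ulam problem for compact abelian groups}
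\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Chirvasitu and D{\k{a}}browski that a non-trivial compact abelian group $\bG$ acts freely on a non-empty compact Hausdorff space $X$ with an equivariant map $X*\bG\to X$ if and only if it is torsion-free and profinite. The map is given by one explicit polynomial formula. In the other direction, a single argument derives both torsion-freeness and profiniteness from the Borsuk-Ulam theorem for groups of prime order.
\end{abstract}

\noindent{MSC 2020: 22C05; 54H15; 55M20; 57S10}

\section*{Introduction}

This note concerns equivariant maps defined on joins. The \emph{join} $X*Y$ of two compact Hausdorff spaces consists of the formal combinations
\begin{equation*}
  (1-t)x+ty,\qquad x\in X,\quad y\in Y,\quad t\in[0,1],
\end{equation*}
where a term with coefficient $0$ is forgotten. It is topologized as a quotient of $X\times Y\times[0,1]$, and a group acting on $X$ and $Y$ acts on it diagonally. Throughout, maps and actions are continuous, groups act on the right, and compact groups are Hausdorff. Baum, D{\k{a}}browski and Hajac proposed the following \cite[Conjecture 2.2]{bdh}.

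\begin{conjecture}[BDH]\label{cj:bdh}
  If a non-trivial compact group $\bG$ acts freely on a non-empty compact Hausdorff space $X$, then no map $X*\bG\to X$ is equivariant.
\end{conjecture}

For the antipodal action on a sphere this is the Borsuk-Ulam theorem. By work of Volovikov and of Passer it holds whenever $\bG$ has torsion (see \cite[Proposition 4.1]{mv} and \cite{passer}). Chirvasitu and D{\k{a}}browski recently showed that it is false in general, and determined the abelian groups that violate it \cite[Theorem 0.2]{cd}. Our aim is a simpler proof of their result. We append to their list the dual condition \ref{it:dual}, through which the whole argument will pass.

\begin{theorem}[Chirvasitu--D{\k{a}}browski]\label{th:main}
  Let $\bG$ be a non-trivial compact abelian group. The following are equivalent.
  \begin{enumerate}[(a),wide]
  \item\label{it:3sph} Some power $X=(\bS^3)^S$ carries a free $\bG$-action and an equivariant map $X*\bG\to X$.
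  \item\label{it:sph} For some (equivalently, every) $n\ge2$, the same is true of a power $X=(\bS^{2n-1})^S$.
  \item\label{it:cpct} The same is true of some non-empty compact Hausdorff space $X$.
  \item\label{it:tf} $\bG$ is profinite and has no torsion.
  \item\label{it:padic} $\bG\cong\prod_p\bZ_p^{S_p}$ for some sets $S_p$, where $p$ runs over the primes and $\bZ_p$ is the group of $p$-adic integers.
  \item\label{it:dual} The character group $\wh\bG$ is divisible and torsion.
  \end{enumerate}
\end{theorem}

Two implications have substance, and we simplify both.

\begin{itemize}[wide]
\item \emph{Existence.} The shortest route in \cite{cd} starts with a self-map of $\bS^{2n-1}$ of degree $q^n$ and alters it along free orbits until the degree is zero. Hopf's theorem then supplies nullhomotopies, which are assembled along an inverse system and converted into a map on the join. We write the map on the join down directly, in \eqref{eq:phi}. The verification is two lines of algebra (Lemma~\ref{le:poly}) and involves no algebraic topology.

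\item \emph{Non-existence.} In \cite{cd}, torsion is excluded by quoting \cite{mv}, and structure theory reduces what remains to the solenoid $\wh\bQ$. That group is handled by a second argument, using Ellwood's characterization of freeness, an approximation lemma from \cite{cp1}, and Chern classes on $B\bS^1$. We make no case distinction and use no characteristic classes. We show that each character has $p$th roots for all primes $p$ \emph{inside one finitely generated subgroup} of $\wh\bG$ (Proposition~\ref{pr:roots}), which gives both halves of \ref{it:dual} at once.
\end{itemize}

Besides the Tietze theorem, Haar measure and basic facts on abelian groups and their duality, the proof uses one outside result. It is the classical Borsuk-Ulam theorem for the group $\mu_p\subset\bS^1$ of $p$th roots of unity, which also underlies the torsion case quoted in \cite{cd}.

\begin{theorem}\label{th:bu}
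  Let $p$ be a prime and $d\ge1$. Every map $f\colon\mu_p^{*(2d+1)}\to\bC^d$ satisfying $f(y\zeta)=\zeta f(y)$ for all $y$ and all $\zeta\in\mu_p$ has a zero.
\end{theorem}

This is an instance of Dold's theorem (\cite{dold}, \cite[Theorem 6.2.6]{mat}): the $(2d+1)$-fold join is $(2d-1)$-connected, so it has no equivariant map to the free $(2d-1)$-dimensional $\mu_p$-complex $\bS^{2d-1}$.

\subsection*{Acknowledgments}

Several ideas below are borrowed, although the steps that use them are proved in full. The idea of shifting coordinates in an infinite product of spheres is that of \cite{cd}. The existence of nullhomotopic $(\bZ/q^2,\bZ/q)$-equivariant self-maps of $\bS^3$, for prime powers $q$, is in \cite[\S4]{cp1} and \cite[proof of Theorem 3.15]{cp2}. Our polynomial is modeled on Petrie's circle-equivariant maps of degree one, which have the shape $(z,w)\mapsto(\bar z^{\,k}+w^l,z^aw^b)$ (see \cite{petrie,mp}). Pulling eigenfunctions back to iterated joins is Passer's method \cite{passer}, related to an argument in \cite{dold}. Descending from there to a Lie quotient is the idea of \cite[Lemma 3.3]{cp1}, also used in \cite{cd}.

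What we add is the formula \eqref{eq:phi}, and the observation that testing one Lie quotient against all primes makes a separate treatment of solenoids unnecessary.

\section{Sphere powers and roots of characters}

Characters are written multiplicatively, and $\bS^{2n-1}$ is the unit sphere of $\bC^n$. For integers $n,q\ge2$ define $P_q\colon\bC^n\times\bC\to\bC^n$ by
\begin{equation}\label{eq:poly}
  P_q(z,c):=\Bigl(z_1z_2^{\,q-1}-c,\quad z_1^{\,q}+\bar z_2^{\,q(q-1)},\quad z_3^{\,q},\ \dots,\ z_n^{\,q}\Bigr).
\end{equation}
When $n=2$ only the first two coordinates are present.

\begin{lemma}\label{le:poly}
  The map $P_q$ has the following properties.
  \begin{enumerate}[(1),wide]
  \item\label{it:eqv} If $\zeta^{q^2}=1$, then $P_q(\zeta z,\zeta^qc)=\zeta^qP_q(z,c)$.
  \item\label{it:nz} If $c^q\in[0,\infty)$ and $P_q(z,c)=0$, then $(z,c)=(0,0)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
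  Part \ref{it:eqv} holds because $\bar\zeta^{\,q(q-1)}=\zeta^{q-q^2}=\zeta^q$. In \ref{it:nz}, the vanishing of the first two coordinates gives
  \begin{equation*}
    0\le c^q=z_1^{\,q}z_2^{\,q(q-1)}=-|z_2|^{2q(q-1)}.
  \end{equation*}
  Hence $c=z_2=0$, and then $P_q(z,c)=(0,z_1^q,z_3^q,\dots,z_n^q)$ forces $z=0$.
\end{proof}

This is all we need for the counterexamples.

\begin{theorem}\label{th:exist}
  Let $\bG$ be a non-trivial compact abelian group with $\wh\bG$ divisible and torsion. Let $n\ge2$ and $S:=\wh\bG\setminus\{1\}$. Then the action
  \begin{equation*}
    (xg)_\chi:=\chi(g)\,x_\chi,\qquad \chi\in S,
  \end{equation*}
  of $\bG$ on $X:=(\bS^{2n-1})^S$ is free, and there is an equivariant map $\Phi\colon X*\bG\to X$.
\end{theorem}
\begin{proof}
  The action is free because characters separate the points of $\bG$.

  We define $\Phi$ one coordinate at a time. Given $\chi\in S$, let $q\ge2$ be its order and choose a character $\psi$ with $\psi^q=\chi$. Then $\psi\in S$ and $\psi^{q^2}=1$. Set
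  \begin{equation}\label{eq:phi}
    \Phi\bigl((1-t)x+tg\bigr)_\chi:=\frac{P_q(z,c)}{\|P_q(z,c)\|},
    \qquad
    z:=(1-t)\,x_\psi,\quad c:=t\,\chi(g).
  \end{equation}
  The pair $(z,c)$ does not depend on $g$ when $t=0$, nor on $x$ when $t=1$, so it is a continuous function on $X*\bG$. Since $\|z\|+|c|=1$ and $c^q=t^q\ge0$, the denominator is non-zero by Lemma~\ref{le:poly}\ref{it:nz}.

  Acting by $h\in\bG$ multiplies $z$ by $\zeta:=\psi(h)$ and $c$ by $\chi(h)=\zeta^q$. By Lemma~\ref{le:poly}\ref{it:eqv} it therefore multiplies \eqref{eq:phi} by $\chi(h)$, so $\Phi$ is equivariant.
\end{proof}

\begin{remarks}
  \begin{enumerate}[(1),wide]
  \item If $\bG$ is metrizable then $S$ is countable. In particular, for $\bG=\bZ_p$ we obtain a countable power of $\bS^{2n-1}$, as in \cite[Corollary 1.3]{cd}.

  \item Normalizing $P_q(-,0)$ gives a $(\bZ/q^2,\bZ/q)$-equivariant self-map of $\bS^{2n-1}$, of the kind obtained in \cite{cd,cp1,cp2} by modifying degrees. Here it is nullhomotopic for a visible reason: by Lemma~\ref{le:poly}\ref{it:nz} it misses the point $(1,0,\dots,0)$.
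  \end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Conditions \ref{it:tf}, \ref{it:padic} and \ref{it:dual} are equivalent by textbook duality. Indeed, a compact abelian group is torsion-free exactly when its dual is divisible, and profinite exactly when its dual is torsion \cite[Corollary 8.5]{hm}. The divisible torsion abelian groups are the direct sums of Pr\"ufer groups $\bZ/p^\infty$ \cite[Theorem 4]{kap}, and the duals of these sums are the products of groups $\bZ_p$.

  By Theorem~\ref{th:exist}, \ref{it:dual} implies \ref{it:sph} for every $n\ge2$. This implies \ref{it:3sph}, hence \ref{it:sph} for some $n$, hence \ref{it:cpct}. The remaining implication \ref{it:cpct}~$\Rightarrow$~\ref{it:dual} is Theorem~\ref{th:obstr} below.
\end{proof}

For $\chi\in\wh\bG$ and a $\bG$-space $Y$, call $f\colon Y\to\bC^d$ a \emph{$\chi$-map} if $f(yg)=\chi(g)f(y)$ for all $y\in Y$ and $g\in\bG$.

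\begin{theorem}\label{th:obstr}
  Let a compact abelian group $\bG$ act freely on a non-empty compact Hausdorff space $X$, and let $\Phi\colon X*\bG\to X$ be equivariant. Then $\wh\bG$ is divisible and torsion.
\end{theorem}
\begin{proof}
  Fix $\chi\in\wh\bG$. For $x\in X$, the map $g\mapsto xg$ is a homeomorphism of $\bG$ onto a closed subset of $X$. The Tietze theorem thus extends $xg\mapsto\chi(g)$ to a function $u\colon X\to\bC$. Integrating against the Haar probability measure, we get a $\chi$-map
  \begin{equation*}
    f_x\colon X\to\bC,\qquad f_x(y):=\int_{\bG}u(yg)\,\overline{\chi(g)}\,dg,
  \end{equation*}
  with $f_x(x)=1$. By compactness, finitely many of the $f_x$ have no common zero. Together they form a nowhere-vanishing $\chi$-map $f\colon X\to\bC^d$ for some $d\ge1$.

  There are equivariant maps $\varphi_m\colon\bG^{*m}\to X$ for all $m\ge1$: let $\varphi_1$ be an orbit map, and let $\varphi_{m+1}$ be the composite
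  \begin{equation*}
    \bG^{*m}*\bG\xrightarrow{\ \varphi_m*\mathrm{id}\ }X*\bG\xrightarrow{\ \Phi\ }X.
  \end{equation*}
  Proposition~\ref{pr:roots}, applied to $f\circ\varphi_{2d+1}$, shows that $\chi$ has finite order and is a $p$th power for every prime $p$. As $\chi$ was arbitrary, $\wh\bG$ is torsion and divisible.
\end{proof}

\begin{proposition}\label{pr:roots}
  Let $\chi$ be a character of a compact abelian group $\bG$, and suppose that there is a nowhere-vanishing $\chi$-map $F\colon\bG^{*(2d+1)}\to\bC^d$ for some $d\ge1$. Then there is a finitely generated subgroup $A\le\wh\bG$ containing a $p$th root of $\chi$ for every prime $p$. In particular, $\chi$ has finite order.
\end{proposition}
\begin{proof}
  Put $m:=2d+1$ and normalize $F$ so that $\|F\|\equiv1$. The group $\bG^m$ acts on $\bG^{*m}$ factor by factor, via $\bigl(\sum_it_ig_i\bigr)k:=\sum_it_i(g_ik_i)$. Since $\bG^{*m}$ is compact, $1\in\bG$ has an open neighborhood $U$ such that
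  \begin{equation}\label{eq:close}
    \|F(yk)-F(y)\|\le\tfrac12\qquad\text{for all }y\in\bG^{*m},\ k\in U^m.
  \end{equation}
  The kernels of the characters of $\bG$ are closed and intersect trivially, so finitely many of them already have intersection contained in $U$. Let $A$ be generated by those characters and $\chi$, and let $\bK:=\bigcap_{\alpha\in A}\ker\alpha\subseteq U$. Consider the average
  \begin{equation*}
    F'(y):=\int_{\bK^m}F(yk)\,dk.
  \end{equation*}
  It vanishes nowhere by \eqref{eq:close}, and it is a $\chi$-map because $\bG$ is abelian. Being $\bK^m$-invariant, it descends to a nowhere-vanishing $\chi$-map on $\bG^{*m}/\bK^m=(\bG/\bK)^{*m}$.

  Suppose that $\chi\notin A^p:=\{\alpha^p:\alpha\in A\}$ for some prime $p$. As $A/A^p$ is a vector space over $\bZ/p$, some homomorphism $A\to\mu_p$ is non-trivial on $\chi$. Under the duality isomorphism $\bG/\bK\cong\operatorname{Hom}(A,\bS^1)$, this is an element $\gamma\in\bG/\bK$ of order $p$ with $\chi(\gamma)\ne1$. Thus $\chi$ identifies $\langle\gamma\rangle$ with $\mu_p$, and the restriction of $F'$ to $\langle\gamma\rangle^{*m}$ contradicts Theorem~\ref{th:bu}.

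  Hence $\chi\in A^p$ for every prime $p$. The image of $\chi$ in $A/\mathrm{torsion}\cong\bZ^r$ is then divisible by every prime, so it is zero and $\chi$ has finite order.
\end{proof}

\begin{remark}
  The element $\gamma$ lives in the Lie quotient $\bG/\bK$ and need not lift to a torsion element of $\bG$. This is how groups of prime order detect the torsion-free solenoid $\wh\bQ$. There, for $\chi\ne1$, the quotient is a circle on which $\chi$ is $\lambda\mapsto\lambda^N$ with $N\ne0$, and any prime not dividing $N$ gives the contradiction. It is essential that the prime be chosen after $\bK$. This is possible because the number $2d+1$ in Theorem~\ref{th:bu} does not depend on $p$.
\end{remark}

Finally, we recover the consequence for non-abelian groups with which \cite{cd} concludes.

\begin{corollary}
  Every compact group $\bG$ violating Conjecture~\ref{cj:bdh} is torsion-free and profinite.
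\end{corollary}
\begin{proof}
  For $g\in\bG$ let $\bH_g$ be the closed (abelian) subgroup it generates. An equivariant map $X*\bG\to X$ restricts to $X*\bH_g$, so $\wh{\bH_g}$ is divisible and torsion by Theorem~\ref{th:obstr}. Divisibility shows that every $\bH_g$, and hence $\bG$, is torsion-free.

  An infinite Lie quotient of $\bG$ would contain a circle. If $g$ lifts a topological generator of that circle, then $\bH_g$ surjects onto $\bS^1$ and so has a character of infinite order, which is impossible. All Lie quotients of $\bG$ are therefore finite, and $\bG$ is profinite by the Peter-Weyl theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdh}
P.~F. Baum, L.~D{\k{a}}browski and P.~M. Hajac,
\emph{Noncommutative Borsuk-Ulam-type conjectures},
Banach Center Publ. \textbf{106} (2015), 9--18; arXiv:1502.05756.

\bibitem{cd}
A.~Chirvasitu and A.~D{\k{a}}browski,
\emph{Nullhomotopic equivariant shifts and Borsuk-Ulam-compatible compact abelian groups},
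arXiv:2610.10111 (2026).

\bibitem{cp1}
A.~Chirvasitu and B.~Passer,
\emph{Compact group actions on topological and noncommutative joins},
Proc. Amer. Math. Soc. \textbf{146} (2018), 3217--3232; arXiv:1604.02173.

\bibitem{cp2}
A.~Chirvasitu and B.~Passer,
\emph{Invariants in noncommutative dynamics},
J. Funct. Anal. \textbf{277} (2019), 2671--2696; arXiv:1804.01434.

\bibitem{dold}
A.~Dold,
\emph{Simple proofs of some Borsuk-Ulam results},
Contemp. Math. \textbf{19} (1983), 65--69.

\bibitem{hm}
K.~H. Hofmann and S.~A. Morris,
\emph{The Structure of Compact Groups},
De Gruyter Studies in Mathematics 25, De Gruyter, Berlin.

\bibitem{kap}
I.~Kaplansky,
\emph{Infinite Abelian Groups},
University of Michigan Press, Ann Arbor, 1954.

\bibitem{mat}
J.~Matou\v{s}ek,
\emph{Using the Borsuk-Ulam Theorem},
Universitext, Springer, Berlin, 2003.

\bibitem{mp}
A.~Meyerhoff and T.~Petrie,
\emph{Quasi equivalence of $G$ modules},
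Topology \textbf{15} (1976), 69--75.

\bibitem{mv}
O.~R. Musin and A.~Yu. Volovikov,
\emph{Borsuk-Ulam type theorems for $G$-spaces with applications to Tucker type lemmas},
J. Fixed Point Theory Appl. \textbf{25} (2023); arXiv:1612.07314.

\bibitem{passer}
B.~Passer,
\emph{Free actions on $C^*$-algebra suspensions and joins by finite cyclic groups},
Indiana Univ. Math. J. \textbf{67} (2018); arXiv:1510.04100.

\bibitem{petrie}
T.~Petrie,
\emph{Exotic $S^1$ actions on $CP^3$ and related topics},
Invent. Math. \textbf{17} (1972), 317--327.

\end{thebibliography}

\end{document}
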